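\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Bochner--Riesz means for Laguerre expansions: a short proof]{A short proof of the Bochner--Riesz theorem for Laguerre expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp theorem on Bochner--Riesz means of Laguerre expansions in $L^p(\R^+,x^{2\beta+1}dx)$, in the form stated by Sharma, Sikora and Thangavelu. One argument covers all $\alpha,\beta\ge-1/2$ and all admissible $1<p<\infty$. We cut the half-line into intervals which a classical particle crosses in equal times. Two integrations by parts show that a smooth spectral multiplier is almost diagonal with respect to this partition, and H\"older's inequality estimates each block. No kernel asymptotics, transplantation, wave equation or earlier summability theorem is needed.
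\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the Bochner--Riesz summability of Laguerre expansions in $L^p$ spaces with power weights. The critical order of summability is known, and our aim is to obtain it by a short and elementary argument.

We begin with the notation. For $\alpha>-1$ let $L_k^\alpha$ be the Laguerre polynomials of type $\alpha$. The Laguerre functions
\[
\LL_k^\alpha(t)=\Big(\frac{k!}{\Gamma(k+\alpha+1)}\Big)^{1/2}L_k^\alpha(t)\,e^{-t/2}\,t^{\alpha/2},\qquad k=0,1,2,\dots,
\]
are an orthonormal basis of $L^2(\R^+,dt)$. Askey and Wainger \cite{AW} showed, for $\alpha\ge0$, that the corresponding partial sums are uniformly bounded on $L^p$ exactly when $4/3<p<4$. Muckenhoupt \cite{Mu} obtained weighted versions for all $\alpha>-1$.

Outside this range a summation method is required. Ces\`aro means were studied by Markett \cite{Ma} and by G\"orlich and Markett \cite{GM}, whose convolution structure is available for $\alpha\ge0$. Thangavelu \cite{Th89} found the critical index for one-dimensional Hermite expansions by estimating oscillatory integrals. In 2001 Muckenhoupt and Webb \cite{MW} used pointwise bounds for the Ces\`aro kernel to prove sharp two-weight inequalities for all $\alpha>-1$, all $p\ge1$ and all positive orders. The problem below is the counterpart, for Riesz means, of a one-weight case of theirs.

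Recently Sharma, Sikora and Thangavelu \cite{SST} treated the three usual kinds of Laguerre expansions together. Fix $\alpha,\beta\ge-1/2$ and put
\[
d\mu_\beta=x^{2\beta+1}dx,\qquad h_k(x)=\sqrt{2x}\,\LL_k^\alpha(x^2),\qquad \psi_k(x)=x^{-\beta-1/2}h_k(x).
\]
The $\psi_k$ are an orthonormal basis of $L^2(\R^+,d\mu_\beta)$. They are eigenfunctions of
\[
\Delta_{\alpha,\beta}=-\frac{d^2}{dx^2}-\frac{2\beta+1}{x}\frac{d}{dx}+\frac{\alpha^2-\beta^2}{x^2}+x^2
\]
with eigenvalues $\lambda_k=4k+2\alpha+2\ge1$. With $P_kf=\langle f,\psi_k\rangle\psi_k$, we define $F(\Delta_{\alpha,\beta})=\sum_kF(\lambda_k)P_k$. The Bochner--Riesz means of order $\delta$ are
\[
S_R^\delta=\sum_{\lambda_k<R}\Big(1-\frac{\lambda_k}{R}\Big)^\delta P_k,\qquad R>0 .
\]
The main result of \cite{SST}, their Theorem 5.1, says that for $1<p<\infty$ these means are uniformly bounded on $L^p(d\mu_\beta)$ when $\delta$ exceeds
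\begin{equation}\label{crit}
\delta_\beta(p)=\max\Big\{0,\ \ \frac23\Big|\frac1p-\frac12\Big|-\frac16,\ \ 2(\beta+1)\Big|\frac1p-\frac12\Big|-\frac12\Big\}.
\end{equation}
It is understood there that $\alpha\ge\beta$; see \cite[Remark 2.1]{SST}. We only assume
\begin{equation}\label{adm}
2(\beta+1)\Big|\frac1p-\frac12\Big|<\alpha+1 .
\end{equation}
This condition is automatic for $\alpha\ge\beta$, and it is necessary in general. As in their theorem, the cases $p=1,\infty$ and $\delta=\delta_\beta(p)$ are not included.

The proof in \cite{SST} splits $S_R^\delta$ into six parts. Near the turning point $x=\sqrt R$ it invokes a transplantation theorem and the Hermite theorem of \cite{Th89}. Elsewhere it uses finite propagation speed, restriction estimates in discrete multiplier norms, and a multiplier theorem based on Gaussian heat kernel bounds. Our proof, given in Section \ref{sec:suff}, uses none of these, and it estimates no oscillatory kernel. Apart from orthogonality and the differential equation, it needs only the classical upper bound for a single Laguerre function, which \cite{SST} also uses. The Hermite theorem for $1<p<\infty$ comes out as the case $\beta=-1/2$, $\alpha=\pm1/2$.

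The simplification comes from the way distance is measured. A multiplier of width $\eta$ at energy $R$ moves mass about as far as a classical particle travels in time $1/\eta$. Finite propagation speed records only the maximal speed of the particle, and so misses the fact that it slows down near the turning point. We use travel time as the distance, and prove localisation in this distance directly from the differential equation. The origin and the turning point are then handled by the same estimate.

The general techniques are not new. Exponentially weighted resolvent estimates are due to Combes and Thomas \cite{CT}; see also Agmon \cite{Ag}. Passing to smooth multipliers by Fourier expansion in a bounded function of the operator is an idea of Dixmier \cite{Di}, used for Schr\"odinger operators by Hebisch \cite{He} and by Jensen and Nakamura \cite{JN}. The combination of localisation, H\"older's inequality and an $L^q\to L^2$ bound is the argument of Fefferman and Stein \cite{Fe}, developed abstractly in \cite{COSY}. The scales near the turning point are those of Koch and Tataru \cite{KT}. Chen, Hebisch and Sikora \cite{CHS} met the same turning point difficulty for the potential $|x|$, and resolved it with the Airy operator. He and Sikora \cite{HS} relate summability to $L^p$ bounds for the resolvent, whereas we use the resolvent only on $L^2$. What we add is the choice of distance in \eqref{kappa}, and the observation that with this choice these standard steps give the sharp index.

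\section{Preliminaries}

We write $\Delta$ for $\Delta_{\alpha,\beta}$, and $\|\cdot\|_p$ for the norm of $L^p(d\mu_\beta)$. Implicit constants may depend on $\alpha,\beta$, on the exponents and on fixed cut-off functions. They never depend on $R$, $\eta$, the space variables or the summation indices.

Each $\psi_k$ is $x^{\alpha-\beta}e^{-x^2/2}$ times a polynomial of degree $k$ in $x^2$ which does not vanish at $0$. Hence \eqref{adm} holds if and only if $\psi_k\in L^p\cap L^{p'}$, and $\|P_k\|_{p\to p}=\|\psi_k\|_p\|\psi_k\|_{p'}$. Multiplication by $x^{\alpha-\beta}$ is a unitary map from $L^2(d\mu_\alpha)$ onto $L^2(d\mu_\beta)$ which carries $\Delta_{\alpha,\alpha}$ to $\Delta_{\alpha,\beta}$.

We recall the classical bound of \cite{AW,Mu}; see also \cite[Lemma 1.5.3]{ThB}. There is $c>0$ such that for all $k\ge1$
\[
|\LL_k^\alpha(t)|\lesssim
\begin{cases}
(t\lambda_k)^{\alpha/2}, & 0<t\le1/\lambda_k,\\
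(t\lambda_k)^{-1/4}, & 1/\lambda_k<t\le\lambda_k/2,\\
\lambda_k^{-1/4}\big(\lambda_k^{1/3}+|t-\lambda_k|\big)^{-1/4}, & \lambda_k/2<t\le3\lambda_k/2,\\
e^{-ct}, & t>3\lambda_k/2 .
\end{cases}
\]
In each of the four ranges this gives
\begin{equation}\label{upper}
h_k(x)^2\lesssim\min\{1,x\sqrt{\lambda_k}\}^{2\alpha+1}\big(\lambda_k^{1/3}+|x^2-\lambda_k|\big)^{-1/2},\qquad x>0 .
\end{equation}
For $k=0$, \eqref{upper} is clear from the formula for $h_0$.

Lower bounds are needed only for the necessary condition. We take them from the Plancherel--Rotach formulae in the oscillatory region and at the turning point, and from the Mehler--Heine formula \cite[Theorems 8.22.8 and 8.1.3]{Sz}. For all large $k$ these provide sets $E_1,E_2,E_3\subset\R^+$ such that
\begin{equation}\label{lower}
\begin{aligned}
&|E_1|\gtrsim\lambda_k^{1/2}, &&\quad x\sim\lambda_k^{1/2} &&\text{and}\quad |h_k(x)|\gtrsim\lambda_k^{-1/4} &&\text{on }E_1,\\
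&|E_2|\gtrsim\lambda_k^{-1/6}, &&\quad x\sim\lambda_k^{1/2} &&\text{and}\quad |h_k(x)|\gtrsim\lambda_k^{-1/12} &&\text{on }E_2,\\
&|E_3|\gtrsim\lambda_k^{-1/2}, &&\quad x\sim\lambda_k^{-1/2} &&\text{and}\quad |h_k(x)|\gtrsim\lambda_k^{-1/4} &&\text{on }E_3 .
\end{aligned}
\end{equation}

\section{Necessary conditions for summability}

For completeness we show that \eqref{crit} and \eqref{adm} cannot be improved. The argument is the standard one, as in \cite[Theorem 3.1]{SST}, and it is not used later.

\begin{theorem}\label{nec}
Let $1<p<\infty$ and $\delta\ge0$. If $\sup_{R>0}\|S_R^\delta\|_{p\to p}<\infty$, then \eqref{adm} holds and $\delta\ge\delta_\beta(p)$.
\end{theorem}

\begin{proof}
For $\lambda_0<R<\lambda_1$ the operator $S_R^\delta$ is a nonzero multiple of $P_0$, so \eqref{adm} holds. Take $G\in C_c^\infty(-1,1)$ with $G(0)=1$ and an integer $n>\delta+1$, and let
\[
H(t)=\frac{(-1)^n}{\Gamma(\delta+1)\Gamma(n-\delta-1)}\int_t^\infty G^{(n)}(s)(s-t)^{n-\delta-2}\,ds .
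\]
Then $H$ is locally bounded and vanishes for $t\ge1$. Integrating by parts $n$ times gives $H(t)=O(|t|^{-\delta-2})$ as $t\to-\infty$, so $H\in L^1(\R)$. By the beta integral and Taylor's formula, $G(\lambda)=\int_\lambda^\infty H(t)(t-\lambda)^\delta\,dt$. Therefore
\[
P_k=G(\Delta-\lambda_k)=\int_0^{\lambda_k+1}H(R-\lambda_k)R^\delta S_R^\delta\,dR,
\qquad\text{so}\qquad\|\psi_k\|_p\|\psi_k\|_{p'}\lesssim\lambda_k^\delta .
\]
By symmetry we may assume $p\le2$. Put $r=1/p-1/2$ and $a=(2\beta+1)r$. Then $\|\psi_k\|_p=\|x^ah_k\|_{L^p(dx)}$ and $\|\psi_k\|_{p'}=\|x^{-a}h_k\|_{L^{p'}(dx)}$. Integrating over $E_1$, $E_2$ and $E_3$ in turn, we get from \eqref{lower}
\[
\|\psi_k\|_p\gtrsim\lambda_k^{(a+r)/2},\qquad
\|\psi_k\|_{p'}\gtrsim\lambda_k^{-a/2+r/6-1/6},\qquad
\|\psi_k\|_{p'}\gtrsim\lambda_k^{(a+r-1)/2}.
\]
Hence $\delta\ge\frac23r-\frac16$ and $\delta\ge a+r-\frac12=2(\beta+1)r-\frac12$.
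\end{proof}

\section{The sufficient condition}\label{sec:suff}

We come to the main theorem.

\begin{theorem}\label{main}
Let $\alpha,\beta\ge-1/2$ and $1<p<\infty$. If $\alpha<\beta$, assume \eqref{adm}. Then for every $\delta>\delta_\beta(p)$,
\[
\sup_{R>0}\|S_R^\delta\|_{L^p(d\mu_\beta)\to L^p(d\mu_\beta)}<\infty .
\]
\end{theorem}

A dyadic decomposition reduces the theorem to the following estimate for a single bump.

\begin{proposition}\label{bump}
Let $F\in C_c^\infty(-2,2)$ be real valued. Let $1<p<\infty$ satisfy \eqref{adm}, and let $\gamma>\delta_\beta(p)$. Then
\[
\Big\|F\Big(\frac{R-\Delta}{\eta}\Big)\Big\|_{p\to p}\lesssim\Big(\frac R\eta\Big)^\gamma,\qquad1\le\eta\le R .
\]
\end{proposition}

The plan is as follows. We partition $\R^+$ into intervals and view the operator as a matrix of blocks. Lemma \ref{decay} shows that the $L^2$ norms of the blocks decay rapidly away from the diagonal. Lemma \ref{block} bounds their $L^q$ norms by $(R/\eta)^\gamma$, up to polynomial growth away from the diagonal. Interpolating between the two gives a bound that can be summed.

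\subsection{A partition of the half-line}

Fix $F$ and $1\le\eta\le R$, and write
\[
T=F\Big(\frac{R-\Delta}{\eta}\Big),\qquad\Lambda=\frac R\eta\ge1,\qquad\ell=\frac{\sqrt R}{\eta}.
\]
Define functions $\kappa>0$ and $\theta$ on $\R^+$ by
\begin{equation}\label{kappa}
\kappa(x)^2=\min\big\{\sqrt R\,|x-\sqrt R|,\,R\big\}+R^{1/3}+\eta,\qquad
\theta(x)=\eta\int_0^x\frac{dt}{\kappa(t)} .
\end{equation}
For $x\le\sqrt R$ one should think of $\kappa$ as the momentum $\sqrt{R-x^2}$, kept away from zero, and of $\theta$ as the travel time in units of $1/\eta$. Directly from the definition,
\begin{equation}\label{size}
\max\Big\{\eta,\ R^{1/3},\ \frac{R-x^2}{2}\Big\}\le\kappa(x)^2\le\min\big\{3R,\ |R-x^2|+R^{1/3}+\eta\big\}.
\end{equation}
Also $|2\kappa\kappa'|=\sqrt R$ almost everywhere on $(0,2\sqrt R)$, and $\kappa'=0$ for $x>2\sqrt R$. Taking $\theta$ as the coordinate on $\R^+$, we therefore have, almost everywhere,
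\begin{equation}\label{slope}
0<\frac{dx}{d\theta}=\frac\kappa\eta\le2\ell,\qquad
\Big|\frac{d\kappa}{d\theta}\Big|=
\begin{cases}\ell/2,&x<2\sqrt R,\\0,&x>2\sqrt R.\end{cases}
\end{equation}
The intervals $I_j=\{x>0:j\le\theta(x)<j+1\}$, $j=0,1,2,\dots$, partition $\R^+$. Let $\chi_j$ denote multiplication by the characteristic function of $I_j$.

\subsection{Decay away from the diagonal}

We start with an estimate of Combes--Thomas type.

\begin{lemma}\label{ct}
Let $\omega$ be a Lipschitz function on $\R^+$, bounded above and below by positive constants, with $|\omega'|\le\frac1{12}\theta'\omega$ almost everywhere. Then for $z=R\pm i\eta$,
\[
\|\omega(\Delta-z)^{-1}\omega^{-1}\|_{2\to2}\le3/\eta .
\]
\end{lemma}

\begin{proof}
Multiplication by $x^{\alpha-\beta}$ commutes with $\omega$, so we may assume $\beta=\alpha$. Then $\Delta u=-x^{-2\alpha-1}(x^{2\alpha+1}u')'+x^2u$. Let $u$ be a finite linear combination of the $\psi_k$, that is, an even polynomial times $e^{-x^2/2}$. Put $f=(\Delta-z)u$ and
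\[
A=\|\omega u\|_2,\qquad B=\eta^{-1}\|\omega f\|_2,\qquad D=\|\omega u'/\kappa\|_2 .
\]
Such $f$ are dense in $L^2$, so it suffices to prove $A\le3B$. For a bounded real Lipschitz function $W$, integration by parts gives
\begin{equation}\label{ibp}
\int f\,\bar u\,W\,d\mu_\alpha=\int\Big(W|u'|^2+W'u'\bar u+(x^2-z)W|u|^2\Big)\,d\mu_\alpha .
\end{equation}
There is no boundary term at $0$, because $x^{2\alpha+1}u'(x)=O(x^{2\alpha+2})$.

First take $W=\omega^2$, so that $|W'|\le\eta\omega^2/(6\kappa)$. The imaginary part of \eqref{ibp} and the Cauchy--Schwarz inequality give $\eta A^2\le\eta AB+\eta AD/6$. Thus
\begin{equation}\label{first}
A\le B+D/6 .
\end{equation}

Next take $W=\omega^2/\kappa^2$. By \eqref{size} we have $\eta\le\kappa^2$ and $\sqrt R\le\kappa^3$, so
\[
\frac{|W'|}{W}\le\frac{\eta}{6\kappa}+\frac{\sqrt R}{\kappa^2}\le2\kappa .
\]
Again by \eqref{size}, $W\le\omega^2/\eta$ and $(R-x^2)W\le2\omega^2$. The real part of \eqref{ibp} now gives $D^2\le AB+2AD+2A^2$. Hence $(D-A)^2\le AB+3A^2\le(2A+B)^2$, and so $D\le3A+B$. Inserting this in \eqref{first} yields $A\le7B/3$.
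\end{proof}

\begin{lemma}\label{decay}
For every $M>0$ we have $\|\chi_lT\chi_j\|_{2\to2}\lesssim_M(1+|j-l|)^{-M}$.
\end{lemma}

\begin{proof}
The map $s\mapsto(s-i)/(s+i)$ is a diffeomorphism of $\R$ onto the unit circle with the point $1$ removed. It carries $F$ to a smooth function on the whole circle. Expanding that function in a Fourier series, we obtain
\[
T=\sum_{n\in\Z}c_nU^n,\qquad U=(R-\Delta-i\eta)(R-\Delta+i\eta)^{-1},
\]
where the $c_n$ depend only on $F$ and decrease rapidly. The operator $U$ is unitary, and $U^{\pm1}=I\pm2i\eta(\Delta-R\mp i\eta)^{-1}$.

Apply Lemma \ref{ct} with $\omega=\exp\big(\frac1{12}\min\{|\theta-j|,|j-l|\}\big)$. It gives $\|\omega U^{\pm1}\omega^{-1}\|_{2\to2}\le7<e^2$. With $\rho=1+|j-l|$, we have $\omega\le e^{1/12}$ on $I_j$ and $\omega\ge e^{(\rho-2)/12}$ on $I_l$. Therefore
\[
\|\chi_lU^n\chi_j\|_{2\to2}\le2e^{2|n|-\rho/12}.
\]
Using this for $|n|\le\rho/48$, and unitarity for the other $n$, we find
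\[
\|\chi_lT\chi_j\|_{2\to2}\le2e^{-\rho/24}\sum_n|c_n|+\sum_{|n|>\rho/48}|c_n|\lesssim_M\rho^{-M}.\qedhere
\]
\end{proof}

\subsection{The size of the blocks}

Put
\[
m(y)=\min\{1,y\sqrt R\},\qquad w(y)=y^{2\beta+1}\kappa(y)/\eta,\qquad\text{so that}\qquad d\mu_\beta=w\,d\theta .
\]
Let $K(x,y)=\sum_kF((R-\lambda_k)/\eta)\psi_k(x)\psi_k(y)$ be the kernel of $T$ with respect to $\mu_\beta$.

\begin{lemma}\label{cluster}
For all $y>0$ we have $\|K(\cdot,y)\|_2\lesssim m(y)^{\alpha+1/2}w(y)^{-1/2}$.
\end{lemma}

\begin{proof}
All sums below run over the $k$ with $|\lambda_k-R|\le2\eta$. There are at most $2\eta$ of them, and they satisfy $\lambda_k\le3R$. Let $b_k=\lambda_k^{1/3}+|y^2-\lambda_k|$. Orthonormality and \eqref{upper} give
\[
\|K(\cdot,y)\|_2^2\lesssim y^{-2\beta-1}m(y)^{2\alpha+1}\sum b_k^{-1/2}.
\]
Since $b_k\ge1+|y^2-\lambda_k|$ and the eigenvalues are $4$ apart,
\[
\sum b_k^{-1/2}\le2\sum_{0\le n<2\eta}(1+4n)^{-1/2}\lesssim\sqrt\eta .
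\]
Moreover $|R-y^2|\le|y^2-\lambda_k|+2\eta$ and $R^{1/3}\le\lambda_k^{1/3}+2\eta$, so \eqref{size} gives $\kappa(y)^2\le b_k+5\eta$. Consequently
\[
\kappa(y)\sum b_k^{-1/2}\le\sum\big(1+\sqrt{5\eta}\,b_k^{-1/2}\big)\lesssim\eta .\qedhere
\]
\end{proof}

The three terms in \eqref{crit} appear in the next proof, one for each of three regions.

\begin{lemma}\label{block}
Let $1<q<2$ satisfy \eqref{adm}, and let $\gamma>\delta_\beta(q)$. Then
\[
\|\chi_lT\chi_j\|_{q\to q}\lesssim\Lambda^\gamma(1+|j-l|)^{\beta+1}.
\]
\end{lemma}

\begin{proof}
Put $r=1/q-1/2$, $a=(2\beta+1)r$ and $\gamma_0=\min\{\gamma,\alpha+1/2\}\ge0$. Since $1/q'=1/2-r$, the hypotheses say that
\begin{equation}\label{three}
\gamma_0-a>-1/q',\qquad3\gamma-r>-1/q',\qquad\gamma>0 .
\end{equation}
By the inequalities of H\"older and Minkowski,
\[
\|\chi_lT\chi_jf\|_q\le\mu_\beta(I_l)^r\,\|T\chi_jf\|_2
\le\mu_\beta(I_l)^r\int_{I_j}\|K(\cdot,y)\|_2\,|f(y)|\,d\mu_\beta(y).
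\]
We have $\mu_\beta(I_l)\le\sup_{I_l}w$, because $I_l$ has $\theta$-length one. Lemma \ref{cluster}, H\"older's inequality and $d\mu_\beta=w\,d\theta$ then give
\[
\|\chi_lT\chi_j\|_{q\to q}\lesssim\Big(\sup_{I_l}w\Big)^r\,\big\|m^{\alpha+1/2}w^{-r}\big\|_{L^{q'}(I_j,d\theta)} .
\]
Let $\rho=1+|j-l|$. If $x\in I_l$ and $y\in I_j$, then $|\theta(x)-\theta(y)|\le\rho$. By \eqref{slope}, $x\le y+2\ell\rho$ and $\kappa(x)\le\kappa(y)+\ell\rho$. As $2\beta+1\ge0$, it follows that
\[
\frac{w(x)}{w(y)}\lesssim\rho^{2\beta+2}\Big(1+\frac\ell y\Big)^{2\beta+1}\Big(1+\frac{\ell}{\kappa(y)}\Big).
\]
Since $r<1/2$, it remains to show that $\|g\|_{L^{q'}(I_j,d\theta)}\lesssim\Lambda^\gamma$, where
\[
g(y)=m(y)^{\alpha+1/2}\Big(1+\frac\ell y\Big)^{a}\Big(1+\frac{\ell}{\kappa(y)}\Big)^{r}.
\]

\emph{Near the origin: $y<\ell/2$.} Here $y<\sqrt R/2$, so $\kappa\ge\sqrt{R/2}\ge\ell/\sqrt2$. In the variable $s=y/\ell\in(0,1)$ we have $d\theta\le\sqrt2\,ds$ and $m=\min\{1,\Lambda s\}$. Hence
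\[
g\lesssim(\Lambda s)^{\gamma_0}s^{-a}\le\Lambda^\gamma s^{\gamma_0-a},
\]
and $s^{\gamma_0-a}\in L^{q'}(0,1)$ by \eqref{three}.

\emph{Near the turning point: $y\ge\ell/2$ and $\kappa(y)<\ell$.} Here $\kappa(y)<\sqrt R$, so $y<2\sqrt R$. On each side of $\sqrt R$ we use the variable $s=\kappa(y)/\ell\in(0,1)$, for which $d\theta=2|ds|$ by \eqref{slope}. From $\kappa^3\ge\sqrt R$ we get $s^3\ge\eta^3/R\ge1/\Lambda$. Hence
\[
g\lesssim s^{-r}\le\Lambda^\gamma s^{3\gamma-r},
\]
and $s^{3\gamma-r}\in L^{q'}(0,1)$ by \eqref{three}.

\emph{Elsewhere: $y\ge\ell/2$ and $\kappa(y)\ge\ell$.} Here $g\lesssim1\le\Lambda^\gamma$, and $I_j$ has $\theta$-length one.
\end{proof}

\subsection{Conclusion}

We now put the two block estimates together.

\begin{proof}[Proof of Proposition \ref{bump}]
The case $p=2$ follows from the spectral theorem. As $K$ is real and symmetric, duality lets us assume $1<p<2$. Choose $q\in(1,p)$ so close to $p$ that $q$ satisfies \eqref{adm} and $\gamma>\delta_\beta(q)$. Write $1/p=(1-t)/q+t/2$ with $0<t<1$, and take $M=(\beta+3)/t$. By the Riesz--Thorin theorem and Lemmas \ref{decay} and \ref{block},
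\[
\|\chi_lT\chi_j\|_{p\to p}\lesssim\Lambda^{(1-t)\gamma}(1+|j-l|)^{(1-t)(\beta+1)-tM}\le\Lambda^\gamma(1+|j-l|)^{-2}.
\]
Thus $\|\chi_lTf\|_p\lesssim\Lambda^\gamma\sum_j(1+|j-l|)^{-2}\|\chi_jf\|_p$. Young's inequality for sequences gives $\|Tf\|_p\lesssim\Lambda^\gamma\|f\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition \eqref{adm} holds, since it is automatic for $\alpha\ge\beta$. Fix $\gamma$ with $\delta_\beta(p)<\gamma<\delta$. Take a real $\phi\in C_c^\infty(1/2,2)$ with $\sum_{\nu\ge0}\phi(2^\nu s)=1$ for $0<s\le1$, and put $F(s)=s^\delta\phi(s)$. Then
\[
S_R^\delta=\sum_{\nu\ge0}2^{-\nu\delta}\,T_\nu,\qquad T_\nu=F\Big(\frac{R-\Delta}{2^{-\nu}R}\Big),
\]
and only finitely many terms are nonzero. It is enough to show that $\|T_\nu\|_{p\to p}\lesssim2^{\nu\gamma}$.

For $2^\nu\le R$ this is Proposition \ref{bump}. For $2^\nu>R$, the operator $T_\nu$ involves only eigenvalues in $(R-2,R)$, and there is at most one of these. So either $T_\nu=0$, or $T_\nu=cP_k$ with $|c|\le\|F\|_\infty$ and $\lambda_k<R$. Now $P_k=F_0(\lambda_k-\Delta)$ for a fixed real $F_0\in C_c^\infty(-2,2)$ with $F_0(0)=1$. Proposition \ref{bump}, with $(\lambda_k,1)$ in place of $(R,\eta)$, gives $\|P_k\|_{p\to p}\lesssim\lambda_k^\gamma\le2^{\nu\gamma}$. Hence
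\[
\|S_R^\delta\|_{p\to p}\lesssim\sum_{\nu\ge0}2^{-\nu(\delta-\gamma)}<\infty
\]
uniformly in $R>0$.
\end{proof}

\end{document}
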